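\documentclass[11pt,a4paper]{article}

\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}
\usepackage[hidelinks]{hyperref}
\usepackage[margin=1in]{geometry}

\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\sAtt}{\mathsf{Att}}
\newcommand{\sO}{\mathsf{O}}
\newcommand{\setof}[1]{\left\{#1\right\}}
\newcommand{\setdef}[2]{\left\{#1\,\middle|\,#2\right\}}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\mo}{mo}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\MG}{MG}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
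\newtheorem{definition}[theorem]{Definition}

\title{Realization of Combinatorial Multivector Fields by Semiflows}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine which combinatorial multivector fields describe the dynamics of a continuous semiflow. Mrozek and Wanner proved that every Forman vector field on a simplicial complex is realized by a semiflow on its polyhedron. We show that this fails for multivector fields. A multivector field on a finite topological space is realized on the product of its polyhedron with some cube if and only if the exit set of each regular multivector includes into its tile by a simple homotopy equivalence. For connected multivectors, the semiflow can be chosen so that every essential solution is followed by an orbit and the combinatorial attractor lattice embeds in the classical one. On simplicial complexes of dimension two, realization without a cube is equivalent to a collapsing condition, and in dimension five it is undecidable. Finally, every multivector field is realized after a threefold suspension of its Conley indices. The semiflows are assembled by suspending the resets of hybrid systems. We illustrate the obstructions with the dunce hat, a pair with nonzero Whitehead torsion, and triangulated homology balls.
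\end{abstract}

\section{Introduction}
\label{sec:introduction}

This paper resolves the realization problem for combinatorial multivector fields, which asks whether such a field describes the dynamics of a classical semiflow. Forman~\cite{Forman} introduced combinatorial vector fields as discrete models of flows on cell complexes. They were first tied to classical dynamics through multivalued maps~\cite{KMW,BKMW}. Mrozek and Wanner~\cite{MW} then proved that every Forman field on a simplicial complex is realized by a semiflow on the underlying polyhedron, with the same Conley indices and Morse decompositions. Multivector fields~\cite{Mrozek,LKMW} replace Forman's arrows by locally closed sets, which makes them flexible enough to model differential equations. The passage from a flow to a multivector field is well developed~\cite{MSTW,Lefschetz}. To our knowledge, the converse passage has remained open beyond Forman's case.

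A multivector field $\cV$ is a partition of a finite poset $X$ into locally closed sets, each of which is \emph{critical} or \emph{regular} according to its homology. Every $V\in\cV$ determines a tile $N_V$ in the order complex $|X|$ and an exit set $E_V\subseteq N_V$. As in~\cite{MW}, a semiflow \emph{realizes} $\cV$ if it crosses the boundaries of the tiles in the prescribed directions and no orbit stays in a regular tile. We allow the phase space $|X|\times I^q$, where $I=[0,1]$ and $q\geq0$. A realization is \emph{faithful} if every sequence of multivectors visited by an essential solution of $\cV$ is the sequence of tiles visited by a full orbit.

Our method comes from hybrid dynamics. Kalies, Rivas, and Wehbe~\cite{KRW} compute attractor lattices of hybrid systems by replacing each reset with an interval of continuous motion, using the hybrid suspension of~\cite{KGK}, and then passing to a directed graph. We use the suspension in the opposite direction. The graph and the space are given, we design resets that produce the graph, and we ask whether their suspension fits into the space. With the definitions of Sections~\ref{sec:preliminaries} and~\ref{sec:tiles}, we obtain the following.

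\begin{theorem}
\label{thm:main}
Let $\cV$ be a multivector field on a finite poset $X$.
\begin{enumerate}[(i)]
\item $\cV$ is realized on $|X|\times I^q$ for some $q$ if and only if $E_V\hookrightarrow N_V$ is a simple homotopy equivalence for every regular $V\in\cV$. If this holds and the multivectors are connected, then for all sufficiently large $q$ there is a faithful realization $\Phi$ and a lattice monomorphism from the down-sets of the Morse graph of $\cV$ to $\sAtt(\Phi)$. It is an isomorphism when $\cV$ has no cycles.
\item If $X$ is a simplicial complex of dimension at most two, then $\cV$ is realized on $|X|$ if and only if $\cl V$ collapses simplicially onto $\mo V$ for every regular $V\in\cV$. This equivalence fails in dimension three. In dimension five, no algorithm decides whether $\cV$ is realized on $|X|$, or on some $|X|\times I^q$.
\item Without any hypothesis on $\cV$, there is a faithfully realized multivector field $\cV'$ whose graph is that of $\cV$ together with one sink, and whose Conley indices away from the sink are the threefold suspensions of those of $\cV$.
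\end{enumerate}
\end{theorem}

We prove part (i) in Theorems~\ref{thm:torsion} and~\ref{thm:faithful} and Proposition~\ref{prop:lattice}, part (ii) in Theorem~\ref{thm:dimension-two} and Section~\ref{subsec:balls}, and part (iii) in Theorem~\ref{thm:stable}.

Parts (i) and (ii) rest on Theorem~\ref{thm:local-global}, which reduces realization to a condition on each regular tile separately. The necessity in part (i) combines Wa\.zewski's principle with a theorem of Chapman~\cite{Chapman}, and the sufficiency uses a device of Dierker~\cite{Dierker} for absorbing expansions into a product. The two-dimensional criterion is a relative counterpart of Isbell's theorem on free deformation retractions~\cite{Isbell}, and we prove it directly. Faithfulness says more than equality of indices, since it also produces Morse sets and connecting orbits that homology does not detect. We do not estimate $q$, and when $\cV$ has cycles our semiflow may have further attractors inside its Morse sets.

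The tiles of~\cite{MW} are cut out by thresholds on the barycentric coordinates of a simplicial complex. Ours are derived neighborhoods, which are available for every finite space. The counterexample in Section~\ref{subsec:dunce} does not depend on this choice. Part (iii) shows that the obstructions are unstable: up to a shift of degree, every Conley--Morse graph of a multivector field occurs in a semiflow.

\section{Preliminaries}
\label{sec:preliminaries}

\subsection{Multivector Fields and Attractor Lattices}

We follow~\cite{LKMW} and use integer coefficients. Let $X$ be a finite poset, regarded as a topological space whose closed sets are the down-sets. The \emph{mouth} of $S\subseteq X$ is $\mo S:=\cl S\setminus S$. The set $S$ is \emph{locally closed} if $\mo S$ is closed, or equivalently if $S$ is order convex. We realize the order complex of $S$ as the cubical complex
\[
  |S|:=\setdef{x\in I^X}{\max_p x_p=1,\ \supp x\text{ is a chain in }S}.
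\]
Dividing by $\sum_px_p$ gives the usual barycentric coordinates. A simplicial complex is identified with its face poset, so that $|X|$ is its polyhedron.

\begin{definition}
A \emph{multivector field} $\cV$ on $X$ is a partition of $X$ into nonempty locally closed sets, called \emph{multivectors}. A multivector $V$ is \emph{regular} if $H_*(|\cl V|,|\mo V|)=0$ and \emph{critical} otherwise. The graph $\cG(\cV)$ has the multivectors as vertices, and an edge $V\to W$ whenever $W\neq V$ and $W\cap\cl V\neq\emptyset$.
\end{definition}

A locally closed union $S$ of multivectors is called \emph{compatible}. Every isolated invariant set of $\cV$ is compatible, and its Conley index is $H_*(|\cl S|,|\mo S|)$~\cite{LKMW}. We work with the finer pointed homotopy type of $|\cl S|/|\mo S|$.

A \emph{route} is a walk in $\cG(\cV)$, indexed by a nonempty interval of integers, whose first and last terms are critical whenever they exist. The routes are exactly the sequences of multivectors visited by the essential solutions of~\cite{LKMW}. A \emph{Morse set} is the union of a strongly connected component of $\cG(\cV)$ that contains a critical multivector or a cycle. Morse sets are compatible, and reachability orders them into the \emph{Morse graph} $\MG(\cV)$. Every route begins in a Morse set, in the sense that its sufficiently early terms lie there, and likewise ends in one. We write $\sO(\cV)$ for the lattice of down-sets of $\MG(\cV)$.

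For a continuous semiflow $\Phi$ on a compact metric space, $\Inv(N)$ denotes the union of the full orbits contained in $N$. An \emph{attractor} is a set $\omega(U)$ contained in the interior of $U$. The attractors form a bounded distributive lattice $\sAtt(\Phi)$ with $A\vee A'=A\cup A'$ and $A\wedge A'=\Inv(A\cap A')$~\cite{KMV}. For isolating blocks and the Conley index of semiflows, see~\cite{Rybakowski}.

\subsection{Collapses and Simple Homotopy}

All polyhedra are compact, and we refer to~\cite{RS} for piecewise linear (PL) topology. An \emph{elementary expansion} of $Y$ attaches $D\times I$ along $D\times\setof{0}$, where $D\subseteq Y$ is a PL ball. We write $Z\searrow Y$, and say that $Z$ \emph{collapses} onto $Y$, if $Z$ is obtained from $Y$ by finitely many elementary expansions. A cone collapses onto every subcone, and
\begin{equation}
  Y\searrow Y'\quad\Longrightarrow\quad Y\times Z\searrow(Y'\times Z)\cup(Y\times A)
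  \quad\text{for every subpolyhedron }A\subseteq Z.
  \label{eq:product}
\end{equation}
An inclusion $E\hookrightarrow N$ of polyhedra is a \emph{simple homotopy equivalence} if $N$ can be deformed to $E$ by expansions and collapses that keep $E$ fixed. Equivalently, it is a homotopy equivalence with zero Whitehead torsion~\cite[Appendix~B]{RS}. The torsion always vanishes for simply connected polyhedra~\cite{Cohen}.

\begin{theorem}[\cite{Chapman,Smale}]
\label{thm:fibers}
Let $f:Y\to Z$ be a continuous surjection between polyhedra.
\begin{enumerate}[(i)]
\item If every $f^{-1}(z)$ is contractible, then $f$ is a simple homotopy equivalence.
\item If $Z$ is connected and every $f^{-1}(z)$ is a simply connected polyhedron, then $Y$ is connected and $f$ induces an isomorphism of fundamental groups.
\end{enumerate}
\end{theorem}

\subsection{Guards and the Hybrid Suspension}

\begin{definition}
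A \emph{guarded semiflow} on a compact metric pair $(Y,G)$ is a continuous semiflow $\varphi$ on $Y$ that fixes the \emph{guard} $G$ pointwise and whose \emph{impact time}
\[
  T:Y\to[0,\infty],\quad T(y):=\inf\setdef{t\geq0}{\varphi(t,y)\in G},
\]
is continuous. It is a \emph{sweep} if $T$ is finite.
\end{definition}

Continuity of $T$ plays the role of the trapping guard condition of~\cite{KGK,KRW}. We need the suspension in the following form.

\begin{lemma}
\label{lem:suspension}
Let $\varphi$ be a sweep on $(Z,E)$, let $\psi$ be a guarded semiflow on $(Y,G)$, and let $r:E\to Y$ be continuous. Then $\psi$ extends to a guarded semiflow on $(Z\cup_rY,G)$ that follows $\varphi$ on $Z\setminus E$. Every orbit enters $Y$ within a uniformly bounded time.
\end{lemma}
\begin{proof}
Let $T$ be the impact time of $\varphi$, which is bounded by compactness, and put $R(z):=r(\varphi(T(z),z))$. Send $(t,z)$ to $\varphi(t,z)$ if $t\leq T(z)$ and to $\psi(t-T(z),R(z))$ if $t\geq T(z)$. These formulas are continuous on closed sets and agree in $Z\cup_rY$ on the overlap. The semigroup law is immediate. The impact time of $z$ is $T(z)$ plus the impact time of $R(z)$ under $\psi$, so it is continuous.
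\end{proof}

For $Z=E\times I$ with unit-speed motion along $I$, this is the hybrid suspension of the reset $r$. In particular, an elementary expansion is the suspension of a reset $D\hookrightarrow Y$, and induction gives the following.

\begin{corollary}
\label{cor:collapse}
If $Z\searrow Y$, every guarded semiflow on $(Y,G)$ extends to one on $(Z,G)$ whose orbits enter $Y$ within a uniformly bounded time. In particular, $(Z,Y)$ admits a sweep.
\end{corollary}

\section{Tiles and Admissible Semiflows}
\label{sec:tiles}

Fix a multivector field $\cV$ on $X$.

\subsection{Tiles}

For $x\in|X|$ and $S\subseteq X$, put $m_S(x):=\max_{p\in S}x_p$, with $m_\emptyset=0$, and let $c(x):=\setdef{p}{x_p=1}$, a nonempty chain. The \emph{tile} and the \emph{exit set} of a locally closed set $S$ are the cubical subcomplexes
\[
  N_S:=\setof{m_S=1},\quad E_S:=\setof{m_S=m_{\mo S}=1}.
\]
We repeatedly use the following consequence of the fact that $\cl S$ and $\mo S$ are down-sets:
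\begin{equation}
  \text{in a chain meeting $S$, the parts in $\mo S$, in $S$, and in $X\setminus\cl S$ occur in increasing order.}
  \label{eq:order}
\end{equation}

\begin{lemma}
\label{lem:tiles}
Let $S$ be locally closed.
\begin{enumerate}[(i)]
\item A point $x\in N_S$ lies in $E_S$ if and only if $\min c(x)\notin S$. It is an interior point of $N_S$ if and only if $c(x)\subseteq S$.
\item $N_S$ deformation retracts onto $|S|$, and $N_S/E_S\simeq|\cl S|/|\mo S|$.
\item $E_S$ deformation retracts onto
$L_S:=\setdef{(x',x'')\in|\mo S|\times|S|}{\max\supp x'<\min\supp x''}$.
\item Let $N^0_S:=N_S\cap\setof{m_{\mo S}\leq1/2}$. Then $N_S=N_S^0\cup(E_S\times I)$, where $E_S\times I$ is a PL collar with $E_S=E_S\times\setof{1}$, and $(N^0_S,E_S\times\setof{0})$ is PL homeomorphic to $(N_S,E_S)$.
\end{enumerate}
\end{lemma}
\begin{proof}
The first claim in (i) follows from~\eqref{eq:order}. If $c(x)\subseteq S$, the same holds near $x$. Otherwise, lowering the coordinates in $S$ slightly leaves $N_S$.

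For (ii), shrink the coordinates outside $S$ to zero. Applied to $\cl S$ and $\mo S$, this shows that the inclusion $(|\cl S|,|\mo S|)\subseteq(N_{\cl S},N_{\mo S})$ is a homotopy equivalence on both terms. Moreover, $N_{\cl S}/N_{\mo S}=N_S/E_S$. For (iii), shrink the coordinates outside $\cl S$ to zero and use~\eqref{eq:order}.

For (iv), doubling the coordinates in $\mo S$ maps $N^0_S$ onto $N_S$. The set $N_S\cap\setof{m_{\mo S}\geq1/2}$ is the union of the convex cells $\setdef{x\in Q}{x_p=m_{\mo S}(x)\geq1/2}$, where $Q$ is a cube of $N_S$ and $p\in\mo S$. Each nonempty such cell is combinatorially the product of $Q\cap\setof{x_p=1}$ with an interval. These identifications give an isomorphism of cell complexes with $E_S\times I$, and hence a PL homeomorphism.
\end{proof}

\subsection{Indices and attractors}

On $|X|\times I^q$, the tile of $S$ is $N_S\times I^q$. We write $[p]$ for the multivector containing $p$. The next definition adapts the admissible and strongly admissible semiflows of~\cite{MW}.

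\begin{definition}
A continuous semiflow $\Phi$ on $|X|\times I^q$ is \emph{admissible} if the following holds whenever a solution $\gamma$ satisfies $\gamma(0)=(x,y)$ and $c(x)$ meets two multivectors. For small $t>0$, $\gamma(t)$ is in the interior of the tile of $[\min c(x)]$. For small $t<0$ in its domain, $\gamma(t)$ is in the interior of the tile of $[\max c(x)]$. An admissible semiflow \emph{realizes} $\cV$ if no tile of a regular multivector contains a forward orbit.
\end{definition}

Along a full orbit of an admissible semiflow, the times at which $c(x)$ meets two multivectors form a closed discrete set. Between these times the orbit is in the interior of one tile. The resulting sequence of multivectors is its \emph{itinerary}. A realization is \emph{faithful} if every route is the itinerary of a full orbit.

\begin{proposition}
\label{prop:index}
Let $\Phi$ realize $\cV$.
\begin{enumerate}[(i)]
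\item For every compatible $S$, the tile $N_S\times I^q$ is an isolating block with exit set $E_S\times I^q$, and its Conley index is $|\cl S|/|\mo S|$.
\item Every itinerary is a route, and the sets $\Inv(N_M\times I^q)$, $M\in\MG(\cV)$, form a Morse decomposition. If $\Phi$ is faithful, they are nonempty, and an orbit connects one to another exactly when the second Morse set is reachable from the first.
\end{enumerate}
\end{proposition}
\begin{proof}
At a boundary point of the tile of $S$, the chain $c(x)$ meets both $S$ and its complement. If $\min c(x)\notin S$, the forward orbit leaves the tile at once. Otherwise $\max c(x)\notin S$ by convexity, so the forward orbit enters the interior and every backward orbit leaves at once. Lemma~\ref{lem:tiles}(i) and (ii) now give (i).

At a crossing, $[\max c(x)]\to[\min c(x)]$ is an edge of $\cG(\cV)$. If an orbit remains in one tile for all large positive or all large negative times, then that tile contains its $\omega$- or $\alpha$-limit set, so the multivector is critical. Thus itineraries are routes. The remaining claims follow because routes begin and end in Morse sets, and because a route leads from $M$ to $M'$ exactly when $M'$ is reachable from $M$.
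\end{proof}

For $\cU\in\sO(\cV)$, let $D(\cU)$ be the union of the multivectors reachable from the Morse sets in $\cU$, including these sets. It is closed and compatible. Put $A(\cU):=\Inv(N_{D(\cU)}\times I^q)$.

\begin{proposition}
\label{prop:lattice}
If $\Phi$ is a faithful realization, then $A:\sO(\cV)\to\sAtt(\Phi)$ is a bounded lattice monomorphism. It is an isomorphism if $\cG(\cV)$ has no cycles and $R_V:=\Inv(N_V\times I^q)$ is a connected set of rest points for every critical $V$.
\end{proposition}
\begin{proof}
The tile of $D(\cU)$ is an isolating block with empty exit set, so $A(\cU)$ is an attractor. A full orbit lies in this tile if and only if its itinerary begins in a Morse set of $\cU$. Hence $A$ preserves joins, meets, and bounds. If $M\in\cU\setminus\cU'$, a full orbit with itinerary in $M$ lies in $A(\cU)$ but not in $A(\cU')$. Thus $A$ is injective.

Under the additional hypotheses, let $A_0$ be an attractor. Every rest point near $A_0$ belongs to $A_0$, so each $R_V$ is contained in $A_0$ or disjoint from it. A full orbit lies in $A_0$ if and only if its $\alpha$-limit set does. By faithfulness, $\cU:=\setdef{V}{R_V\subseteq A_0}$ is therefore a down-set, and $A_0=A(\cU)$.
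\end{proof}

\section{The Local-to-Global Correspondence}
\label{sec:gluing}

Guarded semiflows on the tiles define a hybrid system that changes mode at the exit sets. Near a point where several tiles meet, it could switch infinitely often in finite time. As in the hybrid suspension, we prevent this by inserting a stretch of continuous motion between leaving one tile and entering the next.

Choose a strictly increasing function $h:X\to\Z$ and define a flow on $|X|$ by
\[
  \Psi(t,x)_p:=\frac{e^{-h(p)t}x_p}{\max_{r}e^{-h(r)t}x_r}.
\]
Its orbits converge to the vertex $\min\supp x$ in forward time and to the vertex $\max\supp x$ in backward time. For small $t>0$ we have $c(\Psi(t,x))=\setof{\min c(x)}$, and for small $t<0$ we have $c(\Psi(t,x))=\setof{\max c(x)}$. Hence $\Psi$ is admissible. We extend it to $|X|\times I^q$ by the identity on $I^q$.

For $V\in\cV$, let $g_V$ be the map on $N_V\times I^q$ that halves all coordinates $x_p$ with $p\notin V$. The \emph{inner tiles} $N'_V:=g_V(N_V\times I^q)$ lie in the interiors of the tiles, so they are pairwise disjoint. Put $E'_V:=g_V(E_V\times I^q)$.

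\begin{proposition}
\label{prop:gluing}
For each $V\in\cV$, let $\varphi_V$ be a guarded semiflow on $(N_V\times I^q,E_V\times I^q)$, transported to $(N'_V,E'_V)$ by $g_V$. There is an admissible semiflow $\Phi$ that follows $\varphi_V$ on each $N'_V\setminus E'_V$ and follows $\Psi$ elsewhere. A forward orbit contained in the tile of $V$ eventually stays in $N'_V\setminus E'_V$, and a full orbit contained in that tile lies in $N'_V\setminus E'_V$.
\end{proposition}
\begin{proof}
On the $\Psi$-invariant open set $\setof{m_V>0}$, define
\[
  \rho^-:=m_{\mo V}/m_V,\quad\rho^+:=m_{X\setminus\cl V}/m_V.
\]
Then $N'_V=\setof{\rho^\pm\leq1/2}$, and $E'_V$ is the subset where $\rho^-=1/2$. By~\eqref{eq:order}, along each $\Psi$-orbit $\rho^-$ vanishes or increases strictly to $\infty$, and $\rho^+$ vanishes or decreases strictly to $0$. Thus a $\Psi$-orbit meets $N'_V$ in a closed interval of times. After meeting $E'_V$, it leaves the tile of $V$ without returning to $N'_V$.

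Choose $\delta>0$ such that no $\Psi$-orbit segment of duration $\delta$ meets two inner tiles. The rule in the statement then defines $\Phi$ for all positive times, and the semigroup law holds. It suffices to prove continuity for $t\in[0,\delta]$.

Let $C_V$ be the set of $z$ such that $\Psi([0,\delta],z)$ meets $N'_V$. These sets are compact and pairwise disjoint. For $z\in C_V$, the first time $a(z)$ in $N'_V$ is the first time at which $\rho^+\leq1/2$, so it is continuous. Put $y:=\Psi(a(z),z)$, and let $T$ be the impact time of $\varphi_V$. For $t\in[0,\delta]$,
\[
  \Phi(t,z)=
  \begin{cases}
    \Psi(t,z), & t\leq a(z),\\
    \varphi_V(t-a(z),y), & a(z)\leq t\leq a(z)+T(y),\\
    \Psi\left(t-a(z)-T(y),\varphi_V(T(y),y)\right), & a(z)+T(y)\leq t.
  \end{cases}
\]
This is continuous on $[0,\delta]\times C_V$. If $a(z)<\delta$ and $y\notin E'_V$, the $\Psi$-orbit of $z$ enters the interior of $N'_V$ before time $\delta$, so $z$ is an interior point of $C_V$. At a boundary point of $C_V$ we therefore have $a(z)=\delta$ or $T(y)=0$, and the formula gives $\Psi(t,z)$. Since $\Phi=\Psi$ for these times outside $\bigcup_VC_V$, the semiflow $\Phi$ is continuous. It follows $\Psi$ near the boundaries of the tiles, so it is admissible.

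An orbit contained in the tile of $V$ never meets $E'_V$, so it cannot leave $N'_V$ after entering it. Nor can it follow $\Psi$ outside $N'_V$ for all positive or all negative times, because it would converge to a vertex in $V$, which is interior to $N'_V$. This proves the last assertion.
\end{proof}

\begin{theorem}
\label{thm:local-global}
For each $q\geq0$, the field $\cV$ is realized on $|X|\times I^q$ if and only if $(N_V\times I^q,E_V\times I^q)$ admits a sweep for every regular $V$.
\end{theorem}
\begin{proof}
Suppose that $\Phi$ realizes $\cV$ and that $V$ is regular. Every orbit leaves the tile of $V$, and by Proposition~\ref{prop:index}(i) it does so at the first time $T$ at which it meets the exit set. The function $T$ is lower semicontinuous because the exit set is closed. It is upper semicontinuous because the orbit lies outside the closed tile immediately afterwards. Stopping $\Phi$ at time $T$ gives a sweep.

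Conversely, apply Proposition~\ref{prop:gluing} to the given sweeps. For critical $V$, use the guarded semiflow that fixes $N^0_V\times I^q$ and moves along the collar of Lemma~\ref{lem:tiles}(iv) by $\dot s=s$ until $s=1$.
\end{proof}

\section{Realization and Whitehead Torsion}
\label{sec:realization}

Call a multivector $V$ \emph{simple} if $E_V\hookrightarrow N_V$ is a simple homotopy equivalence.

\subsection{Products with cubes}

\begin{proposition}
\label{prop:thickening}
If $V$ is simple, then $N_V\times I^q\searrow E_V\times I^q$ for all sufficiently large $q$.
\end{proposition}
\begin{proof}
Write $N=N_V$ and $E=E_V$, and let $N=Z_0,\ldots,Z_k=E$ be a sequence of elementary expansions and collapses keeping $E$ fixed. Following~\cite{Dierker}, we claim that $N\times I^i$ collapses onto a copy of $Z_i$ in which $E$ appears as $E\times\setof{0}$. Assume this for $i$. By~\eqref{eq:product}, $N\times I^{i+1}\searrow Z_i\times I$. If $Z_i\searrow Z_{i+1}$, continue through $Z_i\times\setof{0}$. If $Z_{i+1}$ is the expansion of $Z_i$ along $D$, then
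\[
  Z_i\times I\searrow(Z_i\times\setof{0})\cup(D\times I)\cong Z_{i+1}.
\]
This proves the claim, so $N\times I^q\searrow E\times\setof{0}$ for $q\geq k$.

Now write $N=N^0\cup(E\times I)$ as in Lemma~\ref{lem:tiles}(iv). By~\eqref{eq:product},
\[
  N\times I^q\searrow(N^0\times I^q)\cup(E\times I\times\setof{0})\cup(E\times\setof{1}\times I^q).
\]
The first term meets the others in $E\times\setof{0}\times\setof{0}$ and collapses onto this set by the preceding paragraph. The second term then collapses into the third.
\end{proof}

\begin{theorem}
\label{thm:torsion}
The field $\cV$ is realized on $|X|\times I^q$ for some $q$ if and only if every regular multivector is simple. In that case it is realized for all sufficiently large $q$.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop:thickening}, Corollary~\ref{cor:collapse}, and Theorem~\ref{thm:local-global}. Conversely, a sweep $\varphi$ on $(N_V\times I^q,E_V\times I^q)$ defines a retraction $R(z):=\varphi(T(z),z)$ onto the guard. The homotopy $\varphi(sT(z),z)$, $s\in I$, contracts each point inverse of $R$ within itself. By Theorem~\ref{thm:fibers}(i), $R$ is a simple homotopy equivalence, and hence so is its right inverse, the inclusion. The projections along $I^q$ are also simple homotopy equivalences, so $V$ is simple.
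\end{proof}

In the original definition of~\cite{Mrozek}, each multivector has a largest element. The criterion then takes a particularly plain form.

\begin{corollary}
If every multivector has a largest element, then $\cV$ is realized on some $|X|\times I^q$ if and only if $|\mo V|$ is contractible for every regular $V$.
\end{corollary}
\begin{proof}
The complex $|V|$ is a cone, and so are the point inverses of the projection $L_V\to|\mo V|$. By Lemma~\ref{lem:tiles} and Theorem~\ref{thm:fibers}(i), $N_V$ is contractible and $E_V\simeq|\mo V|$. Thus $V$ is simple if and only if $|\mo V|$ is contractible.
\end{proof}

\subsection{Faithful realization}

We now prescribe the orbits. In each tile we suspend resets that stretch every incoming arc over all outgoing arcs.

\begin{theorem}
\label{thm:faithful}
Suppose that every multivector is connected and every regular multivector is simple. For all sufficiently large $q$, there is a faithful realization on $|X|\times I^q$ for which the maximal invariant set in each critical tile is a connected set of rest points.
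\end{theorem}
\begin{proof}
For each edge $e=(V\to W)$, choose $p\in V$ and $r\in W$ with $r<p$. Let $x_e\in|X|$ have coordinates $1$ at $p$ and $r$, and $0$ elsewhere. These points are distinct, and $x_e\in E_V\cap N^0_W$. Reserve one coordinate of $I^q$ for each edge, with unit vector $\mathbf u_e$, and put
\[
  \alpha_e(b):=(x_e,b\,\mathbf u_e),\quad b\in I.
\]
The $\Psi$-orbit of $x_e$ runs from the vertex $p$ to the vertex $r$. Hence every semiflow given by Proposition~\ref{prop:gluing} carries $g_V(\alpha_e(b))$ to $g_W(\alpha_e(b))$, passing only through the tiles of $V$ and $W$.

We construct guarded semiflows $\varphi_V$, which are sweeps for regular $V$, with two properties.
\begin{enumerate}[(a)]
\item If $e$ enters $V$ and $e'$ leaves $V$, there are a closed interval $J\subseteq I$ and a continuous surjection $F_{ee'}:J\to I$ such that the orbit of $\alpha_e(b)$, $b\in J$, reaches the guard at $\alpha_{e'}(F_{ee'}(b))$.
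\item If $V$ is critical, the full orbits avoiding the guard form a nonempty connected set of rest points, which contains $\alpha_e(0)$ for every $e$ entering $V$. For $e'$ leaving $V$, each $\alpha_{e'}(b)$ has a backward orbit that avoids the guard at all negative times.
\end{enumerate}

Fix $V$, and write $N_V\times I^q=Y\times I^k$, where $I^k$ consists of the coordinates of the edges entering $V$. Put $G:=E_V\times I^{q-k}\subseteq Y$. Lemma~\ref{lem:tiles}(iv) gives $Y=Y^0\cup(G\times I)$ with $G=G\times\setof{1}$. If $V$ is regular, take $q$ so large that $Y^0\searrow G\times\setof{0}$. Let $\varphi$ be the resulting sweep of $Y^0$ followed by unit-speed motion along the collar. If $V$ is critical, let $\varphi$ fix $Y^0$ and move along the collar by $\dot s=s$ until $s=1$.

For each $e$ entering $V$, choose a PL embedding $\lambda_e:I\to Y\setminus G$ that starts at $\alpha_e(0)$ and contains the arc $\alpha_{e'}(I)\times\setof{1/2}$ in the collar for every $e'$ leaving $V$. To obtain it, take two unreserved coordinates of $I^q$. Since $N_V\setminus E_V$ is connected, the starting point and these disjoint arcs can be joined in succession by PL paths along which both coordinates vanish. Then let the two coordinates trace, along each joining path, a simple PL loop based at $(0,0)$, with different loops meeting only at that point. The resulting path is injective.

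Consider the triangles
\[
  \Delta_e:=\setdef{(\lambda_e(a),b\,\mathbf u_e)}{a,b\geq0,\ a+b\leq1}\subseteq Y\times I^k.
\]
The equation $(\dot a,\dot b)=(1,-1)$ sweeps $\Delta_e$ onto its side $b=0$. It suspends the reset $\alpha_e(b)\mapsto\lambda_e(b)$. Extend $\varphi$ to $Y^*:=(Y\times\setof{0})\cup(G\times I^k)$ by fixing the guard $G\times I^k$, and then to the triangles by Lemma~\ref{lem:suspension}. Applying~\eqref{eq:product} to one coordinate at a time gives
\[
  Y\times I^k\searrow Y^*\cup\bigcup_e\left(\lambda_e(I)\times I\mathbf u_e\right)\searrow Y^*\cup\bigcup_e\Delta_e.
\]
Corollary~\ref{cor:collapse} now extends $\varphi$ to $\varphi_V$. Property (a) holds because $\alpha_e(b)$ flows to $\lambda_e(b)$, and $\alpha_{e'}(I)\times\setof{1/2}$ flows onto $\alpha_{e'}(I)$. If $V$ is critical, every full orbit lies in $Y^*$, so those avoiding the guard are the points of $Y^0$. The backward orbits required in (b) are the lines of the collar.

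Let $\Phi$ be given by Proposition~\ref{prop:gluing}, and consider a route with edges $e_i$. By surjectivity in (a) and compactness, there are $b_i\in I$ with $b_{i+1}=F_{e_ie_{i+1}}(b_i)$, and with $b_i=0$ at the last edge if there is one. The orbit segments through the corresponding points $\alpha_{e_i}(b_i)$ fit together, and their durations are bounded below. Property (b) completes them at a first or last multivector, and supplies a rest point for a route without edges. This gives a full orbit with the required itinerary. The statement on critical tiles follows from (b) and Proposition~\ref{prop:gluing}.
\end{proof}

\subsection{Simplicial complexes of dimension two}

In this subsection, $X$ is a simplicial complex. A simplicial collapse of $\cl V$ onto $\mo V$ is the same as a partition of $V$ into Forman arrows without closed paths.

\begin{proposition}
\label{prop:forman}
In any dimension, if $\cl V$ collapses simplicially onto $\mo V$, then $N_V\searrow E_V$.
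\end{proposition}
\begin{proof}
If a subcomplex $D'$ is obtained from a subcomplex $D$ by removing a free pair $U=\setof{\sigma,\tau}$, then $N_D=N_U\cup N_{D'}$ and $N_U\cap N_{D'}=E_U$. It therefore suffices to show that $N_U\searrow E_U$ when $\sigma$ is a facet of $\tau$.

For $A\subseteq X$, let $C(A):=\setdef{x\in I^A}{\supp x\text{ is a chain}}$, the cone over $|A|$. Then
\[
  N_\sigma=C(X_{<\sigma})\times C(X_{>\sigma}),\quad E_\sigma=|X_{<\sigma}|\times C(X_{>\sigma}),
\]
and likewise for $\tau$. The cone $C(X_{>\sigma})$ collapses onto its subcone $I\times C(X_{>\tau})$, and then onto $\setof{1}\times C(X_{>\tau})$. By~\eqref{eq:product}, $N_\sigma\searrow E_\sigma\cup(N_\sigma\cap N_\tau)$. Next, $C(X_{<\tau})$ is a ball, and it collapses from the face $\setof{x_\sigma=1}$ onto the closure of the rest of its boundary. Multiplying this collapse by $C(X_{>\tau})$ shows that $E_\sigma\cup N_\tau\searrow E_U$.
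\end{proof}

\begin{lemma}
\label{lem:disc}
Let $\dim X\leq2$, let $D\subseteq|X|$ be a PL $2$-disc, and let $y\in D\setminus\partial D$. If $f_s:D\to|X|$ is a homotopy starting at the inclusion, then $y\in f_s(D)$ for all sufficiently small $s$.
\end{lemma}
\begin{proof}
Choose a neighborhood $O$ of $y$ and $s_0>0$ such that $f_s(\partial D)\cap O=\emptyset$ for $s\leq s_0$. If $y'\in O\cap D$ lies in an open triangle of $X$, then $D$ is a neighborhood of $y'$. Hence the inclusion is nonzero as a map $H_2(D,\partial D)\to H_2(|X|,|X|\setminus\setof{y'})$. The same is true of $f_s$, so $y'\in f_s(D)$. Such points $y'$ accumulate at $y$, and $f_s(D)$ is closed.
\end{proof}

\begin{theorem}
\label{thm:dimension-two}
If $\dim X\leq2$, then $\cV$ is realized on $|X|$ if and only if $\cl V$ collapses simplicially onto $\mo V$ for every regular $V$.
\end{theorem}
\begin{proof}
Sufficiency follows from Proposition~\ref{prop:forman}, Corollary~\ref{cor:collapse}, and Theorem~\ref{thm:local-global}. Conversely, let $V$ be regular and let $\varphi$ be a sweep on $(N_V,E_V)$, with impact time $T$. Starting from $\cl V$, remove free pairs consisting of an edge and a triangle of $V$ for as long as possible. Suppose that a nonempty set $\cS$ of triangles of $V$ remains. Then every edge in $V\cap\cl\cS$ lies in at least two triangles of $\cS$.

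Let $y$ maximize $T$ on $Y:=N_V\cap|\cl\cS|$. The barycenters of the triangles in $\cS$ lie in $Y\setminus E_V$, so $T(y)>0$. Since $y\notin E_V$ and $\supp y\subseteq\cl V$, we have $c(y)\subseteq V$. Thus $y$ is interior to $N_V$, and by convexity the open simplex containing $y$ belongs to $V$. If this simplex is a triangle or an edge, $y$ is an interior point of a PL disc in $|\cl\cS|$. If it is a vertex, all edges of $\cl\cS$ at $y$ belong to $V$ by convexity. Its link in $\cl\cS$ then has minimum degree at least two and contains a cycle, and the cone over this cycle is again such a disc. After shrinking the disc, we may assume that it lies in $Y$. Lemma~\ref{lem:disc} gives $s>0$ and $x\in Y$ with $\varphi(s,x)=y$. Then $T(x)=T(y)+s$, contradicting the choice of $y$.

Thus the remaining part $V_1$ of $V$ consists of vertices and edges. By regularity, the relative boundary map from its edges to its vertices is an isomorphism. In particular, their numbers agree and every vertex meets an edge. If $V_1\neq\emptyset$ and every vertex met at least two edges, then every edge would have both ends in $V_1$, and the boundary map could not be onto. Hence $V_1$ contains a free pair, and induction removes all of $V_1$.
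\end{proof}

\subsection{Stable realization}

Let $B$ be the face poset of the boundary of a tetrahedron, and fix a vertex $b_0\in B$. Define
\[
  X':=B\sqcup\setdef{a_V}{V\in\cV}\sqcup X.
\]
Its order is generated by those of $B$ and $X$, the relations $b<p$ for $b\in B$ and $p\in X$, and the relations $b_0<a_V<p$ for $p\in V$. For compatible $S\subseteq X$, put $S':=S\cup\setdef{a_V}{V\subseteq S}$. This set is convex, since an element of $X$ above $a_V$ is above or equal to an element of $V$. Thus $\cV':=\setof{B}\cup\setdef{V'}{V\in\cV}$ is a multivector field on $X'$.

\begin{theorem}
\label{thm:stable}
The field $\cV'$ has a faithful realization. The graph $\cG(\cV')$ is $\cG(\cV)$ together with the sink $B$, and the routes of $\cV'$ that avoid $B$ are the routes of $\cV$. For every nonempty compatible $S\subseteq X$,
\[
  |\cl S'|/|\mo S'|\simeq\Sigma^3\left(|\cl S|/|\mo S|\right).
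\]
\end{theorem}
\begin{proof}
We have $a_W\in\cl V'$ if and only if $W\cap\cl V\neq\emptyset$, which gives the graph. Let $\pi:X'\to X'$ send every $a_V$ to $b_0$ and fix all other elements. It preserves the order and satisfies $\pi\leq\mathrm{id}$, so it induces a deformation retraction on the order complex of every set that it maps into itself. Hence
\[
  (|\cl S'|,|\mo S'|)\simeq(S^2*|\cl S|,\,S^2*|\mo S|),
\]
where $*$ denotes the join. This proves the formula for the indices. In particular, $V'$ is critical if and only if $V$ is, and the statement on routes follows.

Each $V'$ has the least element $a_V$, so it is connected and $N_{V'}$ is contractible. The multivector $B$ is connected and critical. By Theorem~\ref{thm:faithful}, it remains to show that $E_{V'}$ is contractible when $V$ is regular. It is acyclic by Lemma~\ref{lem:tiles}(ii), so it suffices to show that $L_{V'}$ is simply connected.

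The point inverse of $x''$ under the projection $L_{V'}\to|V'|$ is the order complex of $\setdef{r\in\mo V'}{r<p}$, where $p=\min\supp x''$. For $p=a_V$, this is the point $b_0$. For $p\in V$, the map $\pi$ deforms it onto the join of $S^2$ with the order complex of $\setdef{r\in\mo V}{r<p}$, which is simply connected. Since $|V'|$ is contractible, Theorem~\ref{thm:fibers}(ii) completes the proof.
\end{proof}

\section{Examples}
\label{sec:examples}

All examples come from one construction. Let $K$ be a finite simplicial complex and $L$ a nonempty subcomplex with $H_*(K,L)=0$. Attach $L\times I$ to $K$ along $L\times\setof{0}$, triangulate it without further vertices, and call the result $\widehat K$. Put $\widehat L:=L\times\setof{1}$ and
\[
  \cV(K,L):=\{\widehat L,\ V\},\quad V:=\widehat K\setminus\widehat L.
\]
Then $\widehat L$ is critical and $V$ is regular. The tile of $\widehat L$ and the collar $L\times[1/2,1]$ are both regular neighborhoods of $\widehat L$. By their uniqueness~\cite{RS}, $(N_V,E_V)$ is homeomorphic to $(|\widehat K|,|\widehat L|)$.

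\subsection{The dunce hat}
\label{subsec:dunce}

Let $K$ triangulate the dunce hat, a contractible $2$-complex without free edges~\cite{Zeeman}, and let $L$ be a vertex. Then $V$ is simple, so $\cV(K,L)$ is faithfully realized on some $|\widehat K|\times I^q$. By Theorem~\ref{thm:dimension-two}, it is not realized on $|\widehat K|$.

The failure is independent of the tiles. The only route stays at $\widehat L$, but the global attractor $A$ of every semiflow $\Phi$ on $|\widehat K|$ contains all of $|K|$. Indeed,
\[
  \Lambda(x):=\int_0^\infty e^{-t}\sup_{s\geq t}d(\Phi(s,x),A)\,dt
\]
is continuous, vanishes exactly on $A$, and decreases strictly along orbits outside $A$. Let $y$ maximize $\Lambda$ on $|K|$. Since $K$ has no free edges, $y$ is an interior point of a PL disc in $|K|$. Lemma~\ref{lem:disc} gives $y=\Phi(s,x)$ for some $x\in|K|$ and $s>0$, which forces $\Lambda(y)=0$.

\subsection{A torsion obstruction}

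Let $L$ be connected with fundamental group $\Z/5$. The Whitehead group of $\Z/5$ is nonzero, so there is a complex $K\supseteq L$ for which the inclusion is a homotopy equivalence with nonzero torsion~\cite{Cohen}. The inclusion $\widehat L\subseteq\widehat K$ has the same torsion. Thus $E_V$ is a deformation retract of $N_V$, and even the homotopy Conley index of $V$ is trivial. Nevertheless, by Theorem~\ref{thm:torsion}, every admissible semiflow on every $|\widehat K|\times I^q$ has a forward orbit in the tile of $V$.

\subsection{Triangulated balls}
\label{subsec:balls}

If $|K|$ is a ball and $L$ is a vertex, then $(|\widehat K|,|\widehat L|)$ admits a sweep, first radially onto $L$ and then along $L\times I$. Hence $\cV(K,L)$ is realized on $|\widehat K|$. Taking for $K$ a triangulated $3$-ball that is not simplicially collapsible~\cite{Bing} shows that Theorem~\ref{thm:dimension-two} does not extend to dimension three.

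Novikov constructed a computable sequence of PL homology $5$-spheres for which no algorithm decides which members are simply connected, and the simply connected members are spheres~\cite[\S10]{VKF}. Remove an open $5$-simplex from each member to obtain an acyclic complex $K$, and let $L$ be a vertex. If $K$ is simply connected, then $|K|$ is a ball and $\cV(K,L)$ is realized on $|\widehat K|$. Otherwise $N_V$ is not contractible while $E_V$ is a point, so $\cV(K,L)$ is realized on no $|\widehat K|\times I^q$. Both realization problems are therefore undecidable in dimension five, which completes the proof of Theorem~\ref{thm:main}(ii).

\end{document}
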